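\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\dual{{\vee}}
\def\rk{{\rm rk}}
\def\ii{{\rm i}}
\def\ee{{\rm e}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\OO{{\mathcal O}}
\def\EE{{\mathcal E}}
\def\LL{{\mathcal L}}
\def\JJ{{\mathcal J}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Duality in the $K$-theory of toric stacks]{Duality in the $K$-theory of toric stacks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borisov and Horja computed the compactly supported $K$-theory of a toric Deligne-Mumford stack and showed that it is dual, over $\CC$, to the usual $K$-theory. We give a short proof of both statements which works over $\ZZ$.
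\end{abstract}

\maketitle

\section{Introduction}

A noncompact toric stack carries two natural Grothendieck groups, built from all coherent sheaves and from those supported on the compact toric strata. For crepant resolutions of Gorenstein toric singularities, homological mirror symmetry matches these groups with the solutions of two hypergeometric systems. Borisov and Horja \cite{BH} found a presentation of the second group and proved that the Euler characteristic makes it dual to the first. This theorem underlies their duality conjectures, since settled by Borisov and Han \cite{BHan} and by Han \cite{Han}. Our purpose is to give a simpler proof of the theorem.

\medskip

The combinatorial data are those of \cite[Sections 2--5]{BH}. Let $N$ and $M$ be dual lattices and let $C$ be a rational polyhedral cone of dimension $\rk N$ in $N$. It may contain lines, or be the whole space. Fix lattice points $v_1,\ldots,v_n\in C$ and a simplicial complex $\Sigma$ on $\{1,\ldots,n\}$ such that the cones $\sigma_I$ spanned by $\{v_i,\,i\in I\}$, for $I\in\Sigma$, form a simplicial fan with support $C$. Some indices may be unused. We impose no projectivity or Gorenstein condition. Let $\Sigma^\circ$ be the set of $I\in\Sigma$ for which the relative interior of $\sigma_I$ lies in the interior $C^\circ$ of $C$.

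\medskip

These data give a smooth toric Deligne-Mumford stack $\PP_\Sigma$ and a proper morphism
$$\pi:\PP_\Sigma\to X={\rm Spec}\,\CC[C^\dual\cap M].$$
Let $D(\PP_\Sigma)$ be the bounded derived category of coherent sheaves, and let $D^c(\PP_\Sigma)$ consist of the complexes with cohomology supported on $\pi^{-1}(0)$. We write $K_0(\PP_\Sigma)$ and $K_0^c(\PP_\Sigma)$ for their Grothendieck groups with \emph{integer} coefficients. Let $R_i$ be the class of the line bundle attached to $v_i$, and $G_I$ the class of the structure sheaf of the closed toric substack attached to $I$, with $G_I=0$ for $I\notin\Sigma$.

\medskip

\noindent{\bf Theorem I (=\ref{presentation}).}
The $K_0(\PP_\Sigma)$-module $K_0^c(\PP_\Sigma)$ is presented by the generators $G_I$, $I\in\Sigma^\circ$, and the relations $(1-R_i^{-1})G_I=G_{I\cup\{i\}}$ for $i\notin I$.

\medskip

\noindent{\bf Theorem II (=\ref{perfect}).}
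The abelian groups $K_0(\PP_\Sigma)$ and $K_0^c(\PP_\Sigma)$ are free of finite rank, and the Euler pairing between them is unimodular.

\medskip

After tensoring with $\CC$ these become Theorem 5.2 and Corollary 4.6 of \cite{BH}. Unimodularity was left open in \cite[Remark 4.7]{BH}. The original proof first establishes a duality in cohomology, using the Cohen-Macaulay property of Stanley-Reisner rings and Hochster's description of their dualizing modules. It moves this duality to $K$-theory by means of twisted sectors, two Chern characters and a Riemann-Roch formula, and then deduces the presentation. Fang, Liu, Yu and Zong \cite{FLYZ} extend that approach to other support conditions. For complete stacks, Hua \cite{Hua} proved that $K_0$ is free, also by way of the Cohen-Macaulay property.

\medskip

We use none of these tools. Theorem I is obtained by gluing coordinate subspaces. For Theorem II we move the diagonal of $\PP_\Sigma\times\PP_\Sigma$ by scaling the homogeneous coordinates of the second factor to zero. The limit is supported on $\PP_\Sigma\times\pi^{-1}(0)$, and its class is the inverse of the Euler pairing.

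\medskip

The two ideas behind the latter argument are well known in the compact case. The use of a K\"unneth decomposition of the diagonal to obtain duality appears in \cite{ES} and \cite[Section 5.6]{CG}; see \cite{JK} and \cite{AP} for related results on toric stacks and complete linear varieties. Displacing the diagonal of a toric variety by a one-parameter subgroup is the method of Fulton and Sturmfels \cite{FS}. In the noncompact case, the closest work is \cite{BHan}. There a formula inspired by \cite{FS}, which depends on a vector in $C^\circ$, is shown to invert the complexified pairing through hypergeometric series, for projective crepant resolutions. An analogous duality between a quiver variety and its central fiber is due to Nakajima \cite[Section 7]{Nak}. What we add is the observation that it suffices to know the \emph{support} of the limit of the diagonal, so that the limit never has to be computed.

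\medskip

Theorems I and II are proved in Sections \ref{sec:K} and \ref{sec:chi}. In \cite{BH} the pairing is introduced by a combinatorial formula, and for completeness we check in Section \ref{sec:formula} that this formula gives the Euler pairing. Section \ref{sec:ex} contains an example.

\section{$K$-theory with supports}\label{sec:K}

In this section we compute the Grothendieck group of any union of closed toric strata. All of our stacks are quotients of quasi-affine schemes of finite type over $\CC$ by diagonalizable groups. For such a stack $Y$, let $K'(Y)$ be the Grothendieck group of coherent sheaves. We use three general facts, for which we refer to \cite[Section 5]{Q} and \cite[Sections 2 and 4]{T}. Here $W\subseteq Y$ is a closed substack.
\begin{itemize}
\item \emph{D\'evissage.} The Grothendieck group of the category of complexes in $D(Y)$ with cohomology supported on $W$ is $K'(W)$.
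\item \emph{Localization.} Coherent sheaves on $Y\setminus W$ extend to $Y$, and the sequence $K'(W)\to K'(Y)\to K'(Y\setminus W)\to 0$ is exact.
\item \emph{Homotopy invariance.} Pullback to the total space of a vector bundle on $Y$ is an isomorphism on $K'$.
\end{itemize}

\medskip

For the moment, let $\Sigma$ be any simplicial complex on $\{1,\ldots,n\}$ and let $G$ be any closed subgroup of $(\CC^*)^n$. Let $U\subseteq\CC^n$ be the open set of points $z$ with $\{i:z_i=0\}\in\Sigma$. The coordinate $z_i$ is a section of a line bundle $\LL_i$ on $[U/G]$ which comes from a character $R_i$ of $G$. The representation ring $\Lambda$ of $G$ is generated by the $R_i^{\pm1}$, and $R_i$ acts on Grothendieck groups by tensoring with $\LL_i$. Let $V_I\subseteq[U/G]$ be given by $z_i=0$, $i\in I$. It is empty for $I\notin\Sigma$.

\begin{definition}
A subset $P\subseteq\Sigma$ is \emph{upper} if $I\in P$ and $I\subseteq J\in\Sigma$ imply $J\in P$. For such $P$, let $V_P=\bigcup_{I\in P}V_I$ with the reduced structure. Let $B_\Sigma(P)$ be the $\Lambda$-module with generators $G_I$, $I\in P$, and relations
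\begin{equation}\label{rel}
(1-R_i^{-1})G_I=G_{I\cup\{i\}},\qquad I\in P,\ i\notin I,
\end{equation}
where the right hand side is zero if $I\cup\{i\}\notin\Sigma$.
\end{definition}

The exact sequences
$$0\to\LL_i^{-1}\otimes\OO_{V_I}\stackrel{z_i}\longrightarrow\OO_{V_I}\to\OO_{V_{I\cup\{i\}}}\to0$$
show that $G_I\mapsto[\OO_{V_I}]$ defines a $\Lambda$-linear map $\mu:B_\Sigma(P)\to K'(V_P)$. To prove that it is bijective we need the following form of the Mayer-Vietoris property.

\begin{lemma}\label{MV}
For upper sets $P_1$ and $P_2$, the group $K'(V_{P_1\cup P_2})$ is the pushout of $K'(V_{P_1})$ and $K'(V_{P_2})$ over $K'(V_{P_1\cap P_2})$.
\end{lemma}

\begin{proof}
Let $\JJ_1,\JJ_2$ be the ideals of $V_{P_1},V_{P_2}$. They are generated by squarefree monomials, so $\JJ_1+\JJ_2$ is the ideal of $V_{P_1\cap P_2}$. A coherent sheaf $F$ on $V_{P_1\cup P_2}$ is killed by $\JJ_1\JJ_2$, and thus gives an element
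$$s(F)=([F/\JJ_1F],[\JJ_1F])$$
of the pushout. Given an exact sequence $0\to F'\to F\to F''\to0$, put $E=(F'\cap\JJ_1F)/\JJ_1F'$. The exact sequences
$$0\to E\to F'/\JJ_1F'\to F/\JJ_1F\to F''/\JJ_1F''\to0,$$
$$0\to E\to\JJ_1F/\JJ_1F'\to\JJ_1F''\to0$$
give $s(F)-s(F')-s(F'')=(-[E],[E])$. This is zero in the pushout, since $E$ is killed by $\JJ_1+\JJ_2$. So $s$ is defined on $K'(V_{P_1\cup P_2})$. The two components of $s(F)$ add up to $[F]$. Moreover, $s(F)=([F],0)$ if $\JJ_1F=0$, and $s(F)=(0,[F])$ if $\JJ_2F=0$, because then $F/\JJ_1F$ is a sheaf on $V_{P_1\cap P_2}$. Thus $s$ is inverse to the natural map.
\end{proof}

\begin{proposition}\label{strata}
For every upper set $P$, the map $\mu:B_\Sigma(P)\to K'(V_P)$ is an isomorphism.
\end{proposition}

\begin{proof}
Suppose first that $\Sigma$ is the complex $\Omega$ of all subsets, so that $U=\CC^n$. We use induction on $|P|$, the case $P=\emptyset$ being trivial. Pick a minimal element $I$ of $P$ and consider the upper sets
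$$P_1=\{J:J\supseteq I\},\qquad P_2=P\setminus\{I\}.$$
If $P=P_1$, then $G_I$ generates $B_\Omega(P)$. By homotopy invariance $\mu(G_I)$ is a $\Lambda$-basis of $K'(V_I)=K'([\CC^{n-|I|}/G])$, so $\mu$ is an isomorphism. Otherwise the induction hypothesis applies to $P_1$, $P_2$ and $P_1\cap P_2$. Each generator and each relation of $B_\Omega(P)$ comes from $P_1$ or from $P_2$, so $B_\Omega(P)$ is the pushout of $B_\Omega(P_1)$ and $B_\Omega(P_2)$ over $B_\Omega(P_1\cap P_2)$. Lemma \ref{MV} completes the induction.

\medskip

For general $\Sigma$, the sets $P'=\Omega\setminus\Sigma$ and $P\cup P'$ are upper in $\Omega$, and $V_P$ is the difference of the corresponding closed substacks of $[\CC^n/G]$. By localization, $K'(V_P)$ is the quotient of $B_\Omega(P\cup P')$ by the elements $G_I$, $I\in P'$. This quotient is $B_\Sigma(P)$.
\end{proof}

We now return to the fan of the introduction. By definition $\PP_\Sigma=[U/G]$, where $G$ is the common kernel of the characters
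$$z^m=\prod_{i=1}^nz_i^{\langle m,v_i\rangle},\qquad m\in M.$$
The map $\pi$ is given by the functions $z^m$ with $m\in C^\dual\cap M$, and $0\in X$ is the point where all of those with $m\neq0$ vanish. A set $I\in\Sigma$ belongs to $\Sigma^\circ$ exactly when no nonzero $m\in C^\dual\cap M$ vanishes on $\sigma_I$. Hence $\Sigma^\circ$ is upper, and the reduced fiber $\pi^{-1}(0)$ is
$$Z=V_{\Sigma^\circ}.$$
By d\'evissage, $K_0(\PP_\Sigma)=K'(\PP_\Sigma)$ and $K_0^c(\PP_\Sigma)=K'(Z)$.

\begin{theorem}\label{presentation}
The ring $K_0(\PP_\Sigma)$ is the quotient of $\ZZ[R_1^{\pm1},\ldots,R_n^{\pm1}]$ by the elements
$$\prod_{i=1}^nR_i^{\langle m,v_i\rangle}-1,\ \ m\in M,\qquad\prod_{i\in I}(1-R_i),\ \ I\notin\Sigma.$$
The module $K_0^c(\PP_\Sigma)$ over this ring is presented by the generators $G_I$, $I\in\Sigma^\circ$, and the relations \eqref{rel}.
\end{theorem}

\begin{proof}
The first family of elements defines $\Lambda$. Apply Proposition \ref{strata} to $P=\Sigma$ and eliminate $G_I=\prod_{i\in I}(1-R_i^{-1})G_\emptyset$ to get the first statement, which is originally from \cite{BHK}. For $P=\Sigma^\circ$ the proposition gives the required presentation over $\Lambda$. Since $\Lambda$ acts on $K_0^c(\PP_\Sigma)$ through its quotient $K_0(\PP_\Sigma)$, it is also a presentation over that quotient.
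\end{proof}

The proposition has one more consequence, which is all that the next section needs from it.

\begin{corollary}\label{kunneth}
The group $K'(\PP_\Sigma\times Z)$ is generated by the external products $a\boxtimes b$ with $a\in K_0(\PP_\Sigma)$ and $b\in K_0^c(\PP_\Sigma)$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{strata} to the group $G\times G$, the complex $\Sigma\times\Sigma$ on two copies of the index set, and the upper set $\Sigma\times\Sigma^\circ$. The resulting generators are the sheaves $\OO_{V_I}\boxtimes\OO_{V_J}$, $J\in\Sigma^\circ$, twisted by characters of $G\times G$.
\end{proof}

\section{Euler characteristics}\label{sec:chi}

In this section we construct the inverse of the Euler pairing. We abbreviate $\PP_\Sigma$ to $\PP$, and all functors are derived.

\medskip

The stack $\PP$ is smooth and Deligne-Mumford, its diagonal $\Delta$ is finite, and its coarse moduli space is the toric variety of $\Sigma$, see \cite[Lemma 3.1, Propositions 3.2 and 3.7]{BCS}.\footnote{Unused indices do not affect the stack. Their coordinates are invertible on $U$, and $G$ can scale them all to $1$ because the remaining $v_i$ span $N_\QQ$.} Since the fan has support $C$, this variety is proper over $X$ by \cite[Section 2.4]{F}. Thus $\pi$ is proper, and so is $Z$. Pushforward along a projection $\PP\times Y\to Y$ is computed by the $G$-invariants of a finite \v{C}ech complex, so it is bounded and satisfies base change and the projection formula. It preserves coherence for complexes whose support is proper over $Y$, see \cite{O}.

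\begin{definition}
Let $\chi:K_0^c(\PP)\to\ZZ$ be the alternating sum of dimensions of cohomology. The \emph{Euler pairing} of the classes $a$ and $b$ of ${\mathcal A}\in D(\PP)$ and ${\mathcal B}\in D^c(\PP)$ is
$$\chi(a,b)=\sum_k(-1)^k\dim{\rm Hom}({\mathcal A},{\mathcal B}[k])=\chi(a^\dual b).$$
Here $a\mapsto a^\dual$ is the involution of $K_0(\PP)$ given by $R_i\mapsto R_i^{-1}$.
\end{definition}

\begin{proposition}\label{inverse}
There exist $a_1,\ldots,a_r\in K_0(\PP)$ and $b_1,\ldots,b_r\in K_0^c(\PP)$ such that for all $a\in K_0(\PP)$ and $b\in K_0^c(\PP)$
\begin{equation}\label{dual}
a=\sum_k\chi(ab_k)\,a_k,\qquad b=\sum_k\chi(a_kb)\,b_k.
\end{equation}
\end{proposition}

\begin{proof}
Choose integers $e_i$ with $\nu=\sum_ie_iv_i\in C^\circ$, for instance $e_1=\dots=e_n=1$. Let $t\in\CC^*$ act on $\PP$ by $z_i\mapsto t^{e_i}z_i$. It multiplies $z^m$ by $t^{\langle m,\nu\rangle}$, and this exponent is positive for all nonzero $m\in C^\dual\cap M$. So the induced action on $X$ extends to a morphism $\CC\times X\to X$ with $0\cdot X=\CC\cdot0=\{0\}$. Consider the closed substack
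$$W=\{(x,y,t):\pi(y)=t\cdot\pi(x)\}\subseteq\PP\times\PP\times\CC.$$
Let $p_1,p_2:\PP\times\PP\to\PP$ be the projections and put $\tilde p_j=p_j\times{\rm id}_\CC$. Then:
\begin{itemize}
\item[(i)] $\tilde p_1:W\to\PP\times\CC$ is proper, being a base change of $\pi$;
\item[(ii)] if $(x,y,t)\in W$ and either $t=0$ or $x\in Z$, then $y\in Z$.
\end{itemize}

\medskip

The graph of the action
$$g:\PP\times\CC^*\to\PP\times\PP\times\CC^*,\qquad(x,t)\mapsto(x,t\cdot x,t),$$
is finite, since it is $\Delta\times{\rm id}$ followed by an automorphism. Extend $g_*\OO$ to a coherent sheaf on $\PP\times\PP\times\CC$, and let $\EE$ be its quotient by the subsheaf of sections killed by a power of $t$. The equations of $W$ annihilate $\EE$ over $t\neq0$, hence everywhere. Neither $t$ nor $t-1$ is a zero divisor on $\EE$, so its restrictions $\EE_0$ and $\EE_1$ to $t=0$ and $t=1$ are sheaves. We have $\EE_1=\Delta_*\OO$, while $\EE_0$ is supported on $\PP\times Z$ by (ii). Corollary \ref{kunneth} allows us to write
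\begin{equation}\label{limit}
[\EE_0]=\sum_ka_k\boxtimes b_k\quad\text{in }K'(\PP\times Z).
\end{equation}

\medskip

Represent $a$ and $b$ by ${\mathcal A}\in D(\PP)$ and ${\mathcal B}\in D^c(\PP)$, with pullbacks $\tilde{\mathcal A}$ and $\tilde{\mathcal B}$ to $\PP\times\CC$. Consider the complexes
$$\tilde p_{1*}(\EE\otimes\tilde p_2^{\,*}\tilde{\mathcal A}),\qquad\tilde p_{2*}(\EE\otimes\tilde p_1^{\,*}\tilde{\mathcal B}).$$
By (i), the first has a class in $K'(\PP\times\CC)$. By (ii), the tensor product in the second is supported on $Z\times Z\times\CC$. As $Z$ is proper, the second complex has a class in $K'(Z\times\CC)$. By base change, the restrictions of these classes to $t=c\in\{0,1\}$ are
\begin{equation}\label{fibers}
[p_{1*}(\EE_c\otimes p_2^*{\mathcal A})]\in K'(\PP),\qquad[p_{2*}(\EE_c\otimes p_1^*{\mathcal B})]\in K'(Z).
\end{equation}
They do not depend on $c$, because by homotopy invariance all classes on $\PP\times\CC$ and $Z\times\CC$ are pulled back from $\PP$ and $Z$.

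\medskip

For $c=1$, the projection formula for $\Delta$ shows that the classes \eqref{fibers} are $a$ and $b$. For $c=0$, observe that $p_{1*}(-\otimes p_2^*{\mathcal A})$ and $p_{2*}(-\otimes p_1^*{\mathcal B})$ are exact functors from the complexes supported on $\PP\times Z$ to $D(\PP)$ and $D^c(\PP)$ respectively. We may therefore substitute \eqref{limit}. By the projection formula and base change, these functors send $a_k\boxtimes b_k$ to $\chi(ab_k)a_k$ and $\chi(a_kb)b_k$. This proves \eqref{dual}.
\end{proof}

\begin{theorem}\label{perfect}
The abelian groups $K_0(\PP_\Sigma)$ and $K_0^c(\PP_\Sigma)$ are free of finite rank, and the Euler pairing identifies each of them with the dual of the other.
\end{theorem}

\begin{proof}
Since $a\mapsto a^\dual$ is an automorphism, we may work with the pairing $\chi(ab)$. By the first identity of \eqref{dual}, the map $a\mapsto(\chi(ab_k))_k$ embeds $K_0(\PP)$ into $\ZZ^r$. So $K_0(\PP)$ is free of finite rank, and $K_0(\PP)\to{\rm Hom}(K_0^c(\PP),\ZZ)$ is injective. By the second identity, any $f\in{\rm Hom}(K_0^c(\PP),\ZZ)$ is the image of $\sum_kf(b_k)a_k$. The same argument applies with the two groups interchanged.
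\end{proof}

\section{Comparison with the combinatorial pairing}\label{sec:formula}

In this section we verify that $\chi$ is given by the formula which serves as its definition in \cite[Section 4]{BH}. The argument is the usual one for Brion's formula \cite{Brion}.

\medskip

For $J\in\Sigma$ with $|J|=\rk N$, let $u_{i,J}$, $i\in J$, be the basis of $M_\QQ$ dual to $v_i$, $i\in J$. Let ${\rm Box}(J)$ be the set of lattice points $\gamma=\sum_{i\in J}\gamma_iv_i$ with $0\leq\gamma_i<1$. We denote the monomials of $\CC[M_\QQ]$ by $q^m$.

\begin{proposition}
Let $I\in\Sigma^\circ$ and $\alpha\in\ZZ^n$. The sum over all maximal $J\in\Sigma$ containing $I$ of the rational functions
$$r_J=\frac1{|{\rm Box}(J)|}\sum_{\gamma\in{\rm Box}(J)}\frac{\prod_{i\in J}(q^{u_{i,J}}\ee^{2\pi\ii\gamma_i})^{-\alpha_i}}{\prod_{i\in J\setminus I}(1-q^{u_{i,J}}\ee^{2\pi\ii\gamma_i})}$$
is a Laurent polynomial, and setting all $q^m=1$ in it gives $\chi(\prod_iR_i^{\alpha_i}G_I)$.
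\end{proposition}

\begin{proof}
Let $F=\OO_{V_I}\otimes\bigotimes_i\LL_i^{\alpha_i}$. For $I\subseteq J\in\Sigma$, the sections of $F$ on the chart $\{z_j\neq0,\ j\notin J\}$ have the basis $z^m\prod_iz_i^{\alpha_i}$, where $m$ runs over the set $S_J\subseteq M$ defined by
$$\langle m,v_i\rangle+\alpha_i=0\ \text{ for }i\in I,\qquad\langle m,v_i\rangle+\alpha_i\geq0\ \text{ for }i\in J\setminus I.$$
The charts with $J$ maximal cover $V_I$. Their \v{C}ech complex is $M$-graded and has finite-dimensional cohomology. Its graded Euler characteristic is therefore a Laurent polynomial $h$, which specializes to $\chi(F)$. Moreover, $h$ is a signed sum of the formal series $s_J=\sum_{m\in S_J}q^m$, in which each maximal $J\supseteq I$ occurs once, with a plus sign.

\medskip

If $J$ is not maximal, then $(1-q^m)s_J=0$ for a nonzero $m\in M$ orthogonal to $\sigma_J$. If $J$ is maximal, then $s_J$ is the geometric series expansion of $r_J$. Indeed, for $m\in\sum_i\ZZ u_{i,J}$ the average of $\ee^{2\pi\ii\langle m,\gamma\rangle}$ over ${\rm Box}(J)$ is $1$ if $m\in M$ and $0$ otherwise. Let $Q$ be the product of one such binomial $1-q^m$ for each nonmaximal $J$ and of the denominators of all $r_J$. Then $Qh=\sum_JQr_J$ in the domain $\CC[M_\QQ]$, and we divide by $Q$.
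\end{proof}

\section{Example: The limit of the diagonal}\label{sec:ex}

We illustrate the construction on the running example of \cite{BH}, where $v_1=(0,1)$, $v_2=(1,1)$, $v_3=(3,1)$ and the maximal cones are $\{1,2\}$ and $\{2,3\}$. The group $G=\CC^*$ acts with weights $(2,-3,1)$, and $\PP$ is a line bundle over the weighted projective line $Z=V_{\{2\}}=\PP(2,1)$. Put $R=R_3$ and $G_2=G_{\{2\}}$.

\medskip

Take $(e_1,e_2,e_3)=(0,1,0)$, so that $t$ scales the fibers. The graph $g$ then extends to $t=0$, and we can take for $\EE_0$ the pullback to $\PP\times Z$ of the sheaf $\Delta_*\OO_Z$ on $Z\times Z$. That sheaf comes from the module $\CC[x_1,x_3,\lambda^{\pm1}]$, with $y_1=\lambda^2x_1$ and $y_3=\lambda x_3$. It is generated by $1$ and $\lambda$, of bidegrees $(0,0)$ and $(-1,1)$. The relations are freely generated by
$$y_3\cdot1-x_3\cdot\lambda,\qquad x_3y_1\cdot1-x_1y_3\cdot\lambda,$$
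of bidegrees $(0,1)$ and $(1,2)$. Hence
$$[\EE_0]=1\boxtimes G_2+(R-1)\boxtimes R^{-1}G_2-R^{-1}\boxtimes R^{-2}G_2.$$
Using $\chi(R^kG_2)=\lfloor k/2\rfloor+1$, one checks that
$$(1,\ R-1,\ -R^{-1})\qquad\text{and}\qquad(G_2,\ R^{-1}G_2,\ R^{-2}G_2)$$
are dual bases for the pairing $\chi(ab)$, in agreement with \eqref{dual}.

\end{document}
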